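\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Uniform endpoint estimates for oscillatory integral operators under a lower bound on one mixed derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-dimensional oscillatory integral operator whose phase $S$ is real-analytic and satisfies $\partial_x^k\partial_y^lS\neq0$ has norm $O(|\lambda|^{-1/(k+l)})$ on $L^{(k+l)/k}$. This theorem is due to Xiao and was reproved by Shi, Xu and Yan. Xiao asked whether it holds, with a constant independent of the phase, for all smooth $S$ with $\partial_x^k\partial_y^lS\geq1$. We prove that it does when $k=1$ and $l\geq4$, and that it does not when $k\geq2$ and $l\geq k(k-1)$. For $k\geq2$ and $l>4k^2+5k$ we prove the uniform estimate in weak type, and we show that the loss in strong type lies between two positive powers of $\log|\lambda|$.
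\end{abstract}

\section{Introduction}

We study the operators
\begin{equation}\label{T}
T_\lambda f(x)=\int_{-\infty}^{\infty}e^{i\lambda S(x,y)}\varphi(x,y)f(y)\,dy,
\end{equation}
where $S$ is smooth and real-valued, $\varphi\in C_0^\infty(\bR^2)$ and $|\lambda|\geq2$. The question is how fast the $L^p$ norm of $T_\lambda$ decays, and what the constant depends on. Throughout, $k$ and $l$ are positive integers and
\[
p=\frac{k+l}{k}.
\]

The sharp $L^2$ decay was found by H\"ormander \cite{H} for nondegenerate phases and by Phong and Stein \cite{PS} for real-analytic phases. Rychkov \cite{R} and Greenblatt \cite{G} extended it to smooth phases. After the $L^p$ results of Greenleaf--Seeger \cite{GS} and Shi--Yan \cite{SY}, among others, Xiao proved the following theorem. Shi, Xu and Yan gave a second proof based on damping estimates.

\begin{theorem}[\cite{X,SXY}]\label{known}
Let $S$ be real-analytic near the origin with $\partial_x^k\partial_y^lS(0,0)\neq0$, and let the support of $\varphi$ be sufficiently close to the origin. Then there is $C=C(S,\varphi)$ such that
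\begin{equation}\label{main}
\|T_\lambda f\|_{L^p}\leq C|\lambda|^{-\frac1{k+l}}\|f\|_{L^p}.
\end{equation}
\end{theorem}

Both proofs resolve the singularities of $S''_{xy}$, so the constant depends on the fine structure of the phase. In van der Corput's lemma, on the other hand, only a lower bound on one derivative matters. Let $Q=[0,1]^2$, assume from now on that $\varphi$ is supported in $Q$, and put
\[
\cS_{k,l}=\{S\in C^\infty(Q;\bR):\ \partial_x^k\partial_y^lS\geq1\text{ on }Q\}.
\]
Xiao \cite[Section 1]{X} posed the following problem: \emph{does \eqref{main} hold for all $S\in\cS_{k,l}$, with $C$ independent of $S$?}

Uniform estimates over $\cS_{k,l}$ originate with Carbery, Christ and Wright \cite{CCW}; see also \cite{CW}. They proved power decay when $(k,l)\neq(1,1)$; the case $k=l=1$ requires an additional hypothesis. For $k=1$ and $l\geq2$ they obtained the sharp $L^2$ decay $|\lambda|^{-1/(2l)}$, but this does not imply \eqref{main}. For polynomial phases, with constants depending on the degree, Phong, Stein and Sturm \cite{PSS} proved \eqref{main} up to logarithms, and Shi \cite{Shi} removed the logarithms in the weighted homogeneous case. For the related sublevel set problem, Chen, Silier and Zhang \cite{CSZ} recently obtained the exponent $1/(k+l)$, up to logarithms, when $(k,l)=(2,2),(2,3),(3,3)$.

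Our first theorem answers Xiao's question affirmatively for $k=1$ and $l\geq4$. In these cases it removes from Theorem \ref{known} both the analyticity and all dependence on upper bounds for the phase.

\begin{theorem}\label{thmA}
Let $l\geq4$. There is $C=C(l,\varphi)$ such that for every $S\in\cS_{1,l}$,
\[
\|T_\lambda f\|_{L^{l+1}}\leq C|\lambda|^{-\frac1{l+1}}\|f\|_{L^{l+1}}.
\]
\end{theorem}

The condition $k=1$ is essential.

\begin{theorem}\label{thmB}
Let $k\geq2$, $l\geq k(k-1)$ and $\varphi\not\equiv0$. There are real polynomials $S_\lambda$ with $\partial_x^k\partial_y^lS_\lambda\equiv k!\,l!$ such that the operators \eqref{T} with phase $S_\lambda$ satisfy
\[
\lambda^{\frac1{k+l}}\|T_\lambda\|_{L^p\to L^p}\to\infty\qquad(\lambda\to+\infty).
\]
If $l>k(k-1)$, the left side is at least $(\log\lambda)^c$ for large $\lambda$, where $c=c(k,l)>0$.
\end{theorem}

Thus, for $l\geq\max\{4,k(k-1)\}$, Xiao's question has an affirmative answer if and only if $k=1$. The answer is negative for $k=2$ and every $l\geq2$; in particular the $L^2$ bound $C|\lambda|^{-1/4}$ is not uniform over $\cS_{2,2}$. For large $l$ the weak type inequality survives.

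\begin{theorem}\label{thmC}
Let $k\geq2$ and $l>4k^2+5k$. There is $C=C(k,l,\varphi)$ such that for every $S\in\cS_{k,l}$,
\[
\|T_\lambda f\|_{L^{p,\infty}}\leq C|\lambda|^{-\frac1{k+l}}\|f\|_{L^p}.
\]
\end{theorem}

We may interpolate Theorem \ref{thmA} or \ref{thmC} with the trivial bounds on $L^1$ and $L^\infty$. In either range of $(k,l)$ this gives, uniformly over $\cS_{k,l}$,
\[
\|T_\lambda\|_{L^q\to L^q}\leq C|\lambda|^{-\min\{\frac1{kq},\frac1{lq'}\}},\qquad 1<q<\infty,\quad q\neq p,
\]
and the exponent is sharp for $S=(x-x_0)^k(y-y_0)^l$ when $\varphi(x_0,y_0)\neq0$. Moreover, $T_\lambda f$ is supported in $[0,1]$ and bounded by $C\|f\|_{L^p}$. Integrating the weak type bound therefore shows that, in the range of Theorem \ref{thmC} and for $\varphi\not\equiv0$ and large $\lambda$,
\[
(\log\lambda)^{c}\leq\lambda^{\frac1{k+l}}\sup_{S\in\cS_{k,l}}\|T_\lambda\|_{L^p\to L^p}\leq C(\log\lambda)^{1/p}.
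\]
By duality, all these results have counterparts with $k$ and $l$ interchanged. We do not settle the problem for every pair: our theorems say nothing about $(1,2)$, $(1,3)$, or the pairs with $3\leq k\leq l<k(k-1)$.

Let us describe the method. Nothing is known about the zero set of $S''_{xy}$, so we decompose according to $f$ instead. We cut the $y$-axis into generations of intervals of equal mass for a majorant of $|f|$. Then $T_\lambda f(x)$ is controlled by the generations in which many intervals contribute at once. For these, a multilinear $TT^*$ argument gives a better exponent than \eqref{main} requires. Different generations are almost orthogonal when $k=1$. When $k\geq2$ they need not be, and this produces the counterexample.

Several ingredients are borrowed. The use of divided differences and of $TT^*$ with a fractional integral comes from \cite{CCW}; clustered interpolation nodes also appear in \cite{CSZ}. The reduction to separated intervals is a variant of the broad--narrow argument of Bourgain and Guth \cite{BG}. Raising an oscillatory integral to a power and changing to symmetric functions is a device from Fourier restriction to curves; see Christ \cite{Ch} and Drury \cite{D}.

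Section 2 collects preliminary lemmas. Section 3 contains the multilinear level set estimates, and Section 4 applies them to a single generation. Theorems \ref{thmA} and \ref{thmC} are proved in Section 5, and Theorem \ref{thmB} in Section 6. The notation $a\lesssim b$ means $a\leq Cb$, where $C$ depends only on $k$, $l$ and auxiliary parameters chosen in terms of them. We write $a\approx b$ when $a\lesssim b\lesssim a$.

\section{Preliminaries}

By complex conjugation we may assume $\lambda>0$. Expand $\varphi$ in a Fourier series on $Q$ and put $u(x,y)=\lambda S(\lambda^{-1/k}x,y)$. Theorems \ref{thmA} and \ref{thmC} then reduce to the following setting. The function $u$ is smooth and real on a compact rectangle $I_0\times J_0$, and
\begin{equation}\label{hyp}
\partial_x^k\partial_y^lu\geq1.
\end{equation}
For an interval $J$ put
\[
T_Jf(x)=\int_Je^{iu(x,y)}f(y)\,dy,\qquad x\in I_0,
\]
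and let $T=T_{J_0}$. Here and below, an integral involving $u$ is restricted to the domain of $u$, so $\int_J$ means $\int_{J\cap J_0}$. We must bound $T$ from $L^p$ to $L^p(I_0)$, respectively $L^{p,\infty}(I_0)$, by a constant depending only on $k$ and $l$. Condition \eqref{hyp} is preserved by translations and by the scaling
\begin{equation}\label{scale}
u(x,y)\longmapsto u(h^{-l/k}x,hy),\qquad h>0.
\end{equation}

Recall that the divided difference of a function $\psi$ at $\nu$ distinct nodes satisfies
\begin{equation}\label{dd}
\psi[t_1,\dots,t_\nu]=\sum_j\frac{\psi(t_j)}{\prod_{j'\neq j}(t_j-t_{j'})}=\frac{\psi^{(\nu-1)}(\zeta)}{(\nu-1)!}
\end{equation}
for some $\zeta$ in their convex hull.

\begin{lemma}\label{vdc}
Let $\nu\geq2$, and let $\Phi$ be smooth and real on $J_0$ with $|\Phi^{(\nu)}|\geq\tau>0$. Let $J_1,\dots,J_r$ be intervals at positive distances from each other, and put $K_j=|\int_{J_j}e^{i\Phi}|$.

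{\rm(i)} If $K_j>0$, then $J_j\cap J_0$ contains an interval $U_j$ with $|U_j|\approx K_j$ on which $|\Phi'|\lesssim1/K_j$.

{\rm(ii)} If $s_1,\dots,s_r$ are nonnegative integers with sum $\nu$, then
\[
\tau\lesssim\sum_{j:\,s_j\geq1}K_j^{-s_j}\prod_{j'\neq j}\dist(J_j,J_{j'})^{-s_{j'}}.
\]
In particular $K_j\lesssim\tau^{-1/\nu}$.
\end{lemma}

\begin{proof}
The function $\Phi''$ has at most $\nu-2$ zeros. So the part of $J_j$ where $|\Phi'|>A/K_j$ splits into $O(1)$ intervals on which $\Phi'$ is monotone. By van der Corput's first derivative test it contributes at most $K_j/2$ to the integral, if $A$ is a large constant. The remaining part has measure at least $K_j/2$ and consists of $O(1)$ intervals. This proves (i). For (ii), place $s_j$ equally spaced nodes in $U_j$ and apply \eqref{dd} to $\Phi'$.
\end{proof}

\begin{defn}
Let $N\geq1$. Intervals $J_1,\dots,J_r$ are \emph{$N$-separated} if
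\[
\dist(J_j,J_{j'})\geq N\max\{|J_j|,|J_{j'}|\}\qquad(j\neq j').
\]
We write $h_j=|J_j|$ and $h=\min_jh_j$. A number $\kappa\in(0,1)$ is \emph{admissible for $r$} if $\kappa\leq\sum_j1/t_j$ for all positive integers $t_1,\dots,t_r$ with $\sum_jt_j\leq l+r-1$.
\end{defn}

By the Cauchy--Schwarz inequality, every $\kappa\in(0,1)$ with $\kappa\leq r^2/(l+r-1)$ is admissible. If $l=4$, then $5/6$ is admissible for $r=2$.

\begin{lemma}\label{prod}
Let $l\geq2$ and $|\Phi^{(l)}|\geq\tau>0$ on $J_0$. Let $J_1,\dots,J_r$ be $N$-separated. Put $\omega_j=h_j^{-1}|\int_{J_j}e^{i\Phi}|$ and $\Lambda=\tau(hN)^l$. Then there are positive integers $t_j$ with
\[
\sum_jt_j\leq l+r-1,\qquad\omega_j\lesssim N\Lambda^{-1/t_j}.
\]
Consequently, if $\kappa$ is admissible for $r$, then
\begin{equation}\label{Delta}
\prod_j\omega_j\lesssim(\Delta/\tau)^\kappa,\qquad\text{where }\Delta=h^{-l}N^{r/\kappa-l}.
\end{equation}
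\end{lemma}

\begin{proof}
By Lemma \ref{vdc}(ii), whenever $\sum s_j=l$ we have $\Lambda\lesssim\sum_{s_j\geq1}(\omega_j/N)^{-s_j}$. Hence some $j$ with $s_j\geq1$ satisfies $\omega_j\leq C_0N\Lambda^{-1/s_j}$, where $C_0$ is a fixed constant. Let $t_j$ be the least positive integer with $\omega_j\leq C_0N\Lambda^{-1/t_j}$. It exists, since we may take $s_j=l$. If $\sum(t_j-1)\geq l$, we could choose $s_j\leq t_j-1$ for every $j$, which is a contradiction. Thus $\prod\omega_j\lesssim N^r\Lambda^{-\kappa}$ when $\Lambda\geq1$. The same holds when $\Lambda<1$, because $\omega_j\leq1$.
\end{proof}

The next lemma converts a derivative of order $\nu$ into a derivative of first order. For $t_1<\dots<t_\nu$ write
\[
\prod_j(z-t_j)=P_\xi(z)-\eta,\qquad P_\xi(z)=z^\nu+\xi_{\nu-1}z^{\nu-1}+\dots+\xi_1z.
\]
Then $(\xi,\eta)$ are coordinates on the set of ordered $\nu$-tuples. Their Jacobian is given by $d\xi\,d\eta=V(t)\,dt$, where $V(t)=\prod_{j<j'}(t_{j'}-t_j)$.

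\begin{lemma}\label{sym}
Let $\nu\geq2$, fix $\xi$, and let $I$ be an interval. The set of $\eta$ for which $t_1<\dots<t_\nu$ are defined and lie in $I$ is an interval, and on it
\begin{equation}\label{speed}
\frac{dt_j}{d\eta}=\prod_{j'\neq j}(t_j-t_{j'})^{-1}.
\end{equation}
If $\phi^{(\nu)}\geq1$ on $I$, then $\frac{d}{d\eta}\sum_j\phi(t_j)\geq1/(\nu-1)!$.
\end{lemma}

\begin{proof}
Suppose $P_\xi-\eta$ has $\nu$ distinct real roots for some $\eta$. Then this happens exactly when $\eta$ lies above all local minimum values and below all local maximum values of $P_\xi$. Differentiating $P_\xi(t_j)=\eta$ gives \eqref{speed}. So each $t_j$ is monotone in $\eta$, and the first claim follows. The last derivative equals $\phi'[t_1,\dots,t_\nu]$, and \eqref{dd} applies.
\end{proof}

Finally we construct the majorant. Suppose $p>2$, and let $0\neq f\in L^p$ be supported in $J_0$. Fix $2<p_0<p$ and put
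\[
w=(\mathcal M|f|^{p_0})^{1/p_0},
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\bR$. Then $|f|\leq w$ a.e.\ and $\|w\|_p\lesssim\|f\|_p$. The theorem of Coifman and Rochberg \cite{CR} states that $(\mathcal M\phi)^\delta$ is an $A_1$ weight for $0<\delta<1$, with constant depending only on $\delta$. Hence, for every interval $J$,
\begin{equation}\label{A1}
\Big(\frac1{|J|}\int_Jw^2\Big)^{1/2}\lesssim\operatorname*{ess\,inf}_Jw.
\end{equation}
Write $w(J)=\int_Jw$. From \eqref{A1} and the Cauchy--Schwarz inequality we get
\begin{equation}\label{doub}
\Big(\frac{w(J)}{w(J^*)}\Big)^2\lesssim\frac{|J|}{|J^*|}\lesssim\frac{w(J)}{w(J^*)}\qquad\text{for intervals }J\subset J^*.
\end{equation}

\section{Multilinear Level Set Estimates}

In this section $l\geq2$, the intervals $J_1,\dots,J_r$ are $N$-separated, $\kappa$ is admissible for $r$, and $\Delta$ is as in \eqref{Delta}. We assume that functions $f_j$ and a measurable set $X\subset I_0$ satisfy
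\begin{equation}\label{level}
\|f_j\|_{L^2(J_j)}\leq h_j^{-1/2},\qquad|T_{J_j}f_j|\geq\beta_j>0\ \text{ on }X\qquad(1\leq j\leq r).
\end{equation}
These assumptions are invariant under \eqref{scale}.

Let $d\sigma=\prod_jdy_j/h_j$ on $\prod_j(J_j\cap J_0)$. Its total mass is at most $1$. For a suitable unimodular function $g$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
|X|\prod_j\beta_j\leq\|F\|_{L^2(\sigma)},\qquad F(y_1,\dots,y_r)=\int_Xg(x)e^{i\sum_ju(x,y_j)}dx.
\end{equation}
Suppose next that $U(\eta,y)$ satisfies $\partial_\eta\partial_y^lU\gtrsim1$ on $I\times J_0$, where $I$ is an interval. Let $Z\subset I$ and $|G|\leq1$. Expanding the square and applying Lemma \ref{prod} to $\Phi=U(\eta,\cdot)-U(\eta',\cdot)$, we obtain
\begin{equation}\label{TT}
\Big\|\int_ZG(\eta)e^{i\sum_jU(\eta,y_j)}d\eta\Big\|_{L^2(\sigma)}^2\leq\iint_{Z^2}\prod_j\omega_j\,d\eta\,d\eta'\lesssim\Delta^\kappa|Z|^{2-\kappa}.
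\end{equation}
Taking $U=u$ gives our first estimate.

\begin{lemma}\label{k1}
If $k=1$, then $|X|\lesssim(\prod_j\beta_j)^{-2/\kappa}\Delta$.
\end{lemma}

For $l=5$ and $\beta_j=\beta$, the best power this gives is $\beta^{-6}=\beta^{-p}$, and we shall need a slight gain.

\begin{lemma}\label{five}
Let $k=1$, $l=5$, $r=3$ and $\beta_j=\beta$. If $J_1\cup J_2\cup J_3$ has diameter at most $Lh$, then
\[
|X|\lesssim(\beta^{-6+1/200}+L^{28})h^{-5}.
\]
\end{lemma}

\begin{proof}
By scaling, $h=1$. Put $n=|X|$. We may assume that $n$ is large and that $n\geq\beta^{-6+1/200}$. Then $\beta^4\geq n^{-2/3-1/1000}$. We shall prove $n\lesssim L^{28}$.

For $x<x'$ put $d=x'-x$ and $\Phi_{x,x'}=u(x',\cdot)-u(x,\cdot)$, and let $\omega_j$ be the corresponding quantities. Fix $j\neq j'$. Lemma \ref{prod}, applied to these two intervals, gives $\omega_j\omega_{j'}\lesssim d^{-2/3}$. If $d\geq1$ and $\min\{\omega_j,\omega_{j'}\}<d^{-2/5}$, it gives $\omega_j\omega_{j'}\lesssim d^{-11/15}$. Indeed, either $t_j=t_{j'}=3$ or $1/t_j+1/t_{j'}\geq3/4$.

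For $\delta\in\{1/80,1/20\}$, call $x<x'$ a \emph{$(j,j',\delta)$-pair} if
\[
n^{1-\delta}\leq d\leq n^{1+\delta},\qquad\omega_j,\ \omega_{j'}\geq d^{-2/5}.
\]
Let $X'\subset X$ with $|X'|\geq n^{1-\delta/4}$. By \eqref{dual} and the first inequality in \eqref{TT},
\[
\beta^4\leq|X'|^{-2}\iint_{X'^2}\omega_j\omega_{j'}.
\]
The pairs that are not $(j,j',\delta)$-pairs, in either order, contribute to the right side at most a constant times
\[
|X'|^{-1}n^{(1-\delta)/3}+n^{-2(1+\delta)/3}+|X'|^{-11/15}\lesssim n^{-2/3-\delta/12}.
\]
This is negligible, since $\delta/12>1/1000$. On the other pairs $\omega_j\omega_{j'}\lesssim n^{-2(1-\delta)/3}$. So the $(j,j',\delta)$-pairs in $X'^2$ have measure $\gtrsim n^{-2\delta/3-1/1000}|X'|^2$.

Apply this first to $X$ with $\delta=1/80$. We find $x_0$ and $X'\subset X$ with $|X'|\geq n^{1-1/80}$ such that $(x_0,x)$ is a $(1,2,1/80)$-pair for every $x\in X'$. Apply it again to $X'$ with $\delta=1/20$. We find a $(1,3,1/20)$-pair $x<x'$ in $X'$.

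Now consider any $(j,j',\delta)$-pair, with phase $\Phi$. By Lemma \ref{vdc}(i) there are intervals $U_j\subset J_j$ and $U_{j'}\subset J_{j'}$, of length $\gtrsim d^{-2/5}$, on which $|\Phi'|\lesssim d^{2/5}$. Let $P$ be the cubic interpolating $\Phi'$ at their endpoints $z_1,\dots,z_4$. Lagrange's formula gives $|P|\lesssim L^3d^{4/5}\leq L^3n^{21/25}$ on $J_1\cup J_2\cup J_3$. Also
\[
\Phi'(y)=P(y)+\Phi'[z_1,\dots,z_4,y]\prod_{a=1}^4(y-z_a),\qquad\Phi'[z_1,\dots,z_4,y]\geq d/24.
\]
The product is nonnegative outside $U_j\cup U_{j'}$, and it is at least $1$ on the third interval. Hence $\Phi'\geq-CL^3n^{21/25}$ on all three intervals, and $\Phi'\geq n^{19/20}/24-CL^3n^{21/25}$ on the third.

Take $y$ in the interval $U_2$ belonging to $(x_0,x')$. Since $\Phi_{x_0,x'}=\Phi_{x_0,x}+\Phi_{x,x'}$, we get
\[
Cn^{21/50}\geq\Phi'_{x_0,x'}(y)\geq n^{19/20}/24-CL^3n^{21/25}.
\]
Therefore $n^{11/100}\lesssim L^3$, and $n\lesssim L^{28}$.
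\end{proof}

We turn to $k\geq2$. We first show that a level set cannot be spread over many scales.

\begin{lemma}\label{rings}
Let $k\geq2$, $|J|=1$, $\|f\|_{L^2(J)}\leq1$, and $|T_Jf|\geq\beta$ on a set $X$ of measure $n>0$. Put $\Gamma=\beta^{-2}\log(4\beta^{-1}(1+1/n))$. Then, for every $x_0\in\bR$ and $0<\theta<1$,
\[
\sum_{a\in\mathbb Z}\big|X\cap\{2^a\leq|x-x_0|<2^{a+1}\}\big|^\theta\lesssim_\theta\Gamma^{1-\theta}n^\theta.
\]
\end{lemma}

\begin{proof}
We may assume $J=[0,1]$ and $x_0=0$. We treat $x>0$; the other side is the same. Let $I_a=[2^a,2^{a+1})$ and $X_a=X\cap I_a$. When $|X_a|>0$, choose a unimodular $g$ so that
\[
F_a(y)=|X_a|^{-1}\int_{X_a}g(x)e^{iu(x,y)}dx\quad\text{satisfies}\quad\int_JF_af\geq\beta.
\]
Note that $|F_a|\leq1$. We claim that, for $0<t\leq1$,
\begin{equation}\label{claim}
|X_a|,|X_b|\geq t\ \text{ and }\ \int_J|F_aF_b|\geq\beta^2/2\quad\Longrightarrow\quad2^{|a-b|}\lesssim(\beta t)^{-C}.
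\end{equation}

To prove this, assume $b\geq a+2$. For a suitable unimodular $\psi$, the function
\[
H(x,x')=\int_J\psi(y)e^{i(u(x,y)+u(x',y))}dy
\]
has $|H|\leq1$, and $|H|$ has mean at least $\beta^2/2$ on $X_a\times X_b$. So $|H|\geq\beta^2/4$ on a subset of measure at least $\beta^2t^2/4$.

Write $H^l$ as an integral over $y_1<\dots<y_l$, and discard the tuples with a gap smaller than $\delta=c\beta^{2l}$. This changes $H^l$ by $O(\delta)$. If $c$ is small, the remaining integral $\widetilde H$ therefore satisfies $\|\widetilde H\|_{L^2(I_a\times I_b)}^2\gtrsim\beta^{4l+2}t^2$.

For an upper bound, write $\widetilde H$ in the coordinates $(\xi,\eta)$ with $\nu=l$. These range over a bounded set, and $1/V\leq\delta^{-l^2}$. Put $U_\xi(x,\eta)=\sum_ju(x,y_j)$. By Lemma \ref{sym}, the function $\Phi=U_\xi(\cdot,\eta)-U_\xi(\cdot,\eta')$ has $|\Phi^{(k)}|\gtrsim\tau:=|\eta-\eta'|$. Minkowski's inequality in $\xi$ gives
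\[
\|\widetilde H\|_{L^2(I_a\times I_b)}^2\lesssim\delta^{-2l^2}\sup_\xi\iint K_aK_b\,d\eta\,d\eta',
\]
where $K_a=|\int_{I_a}e^{i\Phi}|$ and $K_b=|\int_{I_b}e^{i\Phi}|$.

Put $\Lambda=\tau2^{bk}$. Lemma \ref{vdc}(ii) gives $K_a,K_b\lesssim\tau^{-1/k}$. With one node in $I_a$ and $k-1$ nodes in $I_b$, it gives $\min\{K_a,K_b\}\lesssim2^b\Lambda^{-1/(k-1)}$ when $\Lambda\geq1$. Also $K_a\leq2^a$. Hence
\[
K_aK_b\lesssim\tau^{-2/k}\min\big\{2^{a-b}\Lambda^{1/k},\ \Lambda^{-1/(k(k-1))}\big\}.
\]
Since $k\geq2$ and $\tau\lesssim1$, we have $\tau^{-2/k}\lesssim1/\tau$. The integral of the minimum against $d\Lambda/\Lambda$ is $O(2^{(a-b)/k})$. Comparing the two bounds for $\widetilde H$ proves \eqref{claim}.

If $M$ indices satisfy $\int|F_aF_b|<\beta^2/2$ pairwise, then
\[
M^2\beta^2\leq\Big\|\sum F_a\Big\|_{L^2(J)}^2\leq M+M^2\beta^2/2,
\]
so $M\leq2\beta^{-2}$. Together with \eqref{claim}, this gives, for every $t>0$,
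\[
\#\{a:|X_a|\geq t\}\lesssim\beta^{-2}\log\big(2\beta^{-1}(1+1/t)\big).
\]
Let $t_0=n/\Gamma$. The terms with $|X_a|\geq t_0$ contribute at most $t_0^{\theta-1}n$ to the sum. For $j\geq1$, there are $O(j\Gamma)$ terms with $|X_a|\geq2^{-j}t_0$. So the remaining terms contribute $O(\Gamma t_0^\theta)$.
\end{proof}

\begin{lemma}\label{k2}
Let $k\geq2$ and $\beta_j=\beta\leq1$. For every $\varepsilon>0$,
\[
|X|\lesssim_\varepsilon\beta^{-2r/\kappa-2}(N/\beta)^\varepsilon\Delta^{1/k}.
\]
\end{lemma}

\begin{proof}
By scaling, $h=1$. Put $n=|X|$ and $\gamma=1-\kappa/2\in(1/2,1)$. Lemma \ref{rings} applies to $X$, by using the shortest interval. By \eqref{dual},
\[
(\beta^rn)^k\leq\|F^k\|_{L^2(\sigma)}.
\]

Write $F^k$ as $k!$ times an integral over $x_1<\dots<x_k$ in $X^k$. Discard the null set where two of the distances $|x_j-x_{j'}|$ coincide. Let $x_{\pi(j)}$ be the nearest neighbour of $x_j$, and let $d_j=|x_j-x_{\pi(j)}|$. Let $I_j$ be the dyadic interval containing $x_j$ with $d_j/20<|I_j|\leq d_j/10$. We partition the tuples according to $\pi$ and the box $\cB=\prod_jI_j$.

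\medskip
\noindent\textbf{Step 1. One box.} Let $Z\subset\cB$ be one class of tuples. On $\cB^*=\prod_j3I_j$ we have $|x_j-x_{j'}|\geq|I_{j'}|$ for $j\neq j'$, and $V$ is comparable to a constant $V_\cB$. Use the coordinates $(\xi,\eta)$ with $\nu=k$, and let $\Xi$ be the set of values of $\xi$ on $\cB$.

By \eqref{speed}, $|dx_j/d\eta|\leq|I_j|/|\cB|$ on $\cB^*$. So a curve $\xi=\text{const}$ that meets $\cB$ stays in $\cB^*$ for an $\eta$-interval of length at least $|\cB|$. Thus $|\Xi||\cB|\leq\int_{\cB^*}V$, which gives $|\Xi|\lesssim V_\cB$.

By Lemma \ref{sym}, the function $U(\eta,y)=\sum_ju(x_j,y)$ satisfies $\partial_\eta\partial_y^lU\gtrsim1$ for each fixed $\xi$. Let $Z_\xi$ be the $\eta$-section of $Z$. By \eqref{TT} and H\"older's inequality, the contribution of $Z$ to $\|F^k\|_{L^2(\sigma)}$ is at most a constant times
\[
\frac{\Delta^{\kappa/2}}{V_\cB}\int_\Xi|Z_\xi|^\gamma d\xi
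\lesssim\frac{\Delta^{\kappa/2}}{V_\cB}|\Xi|^{1-\gamma}(V_\cB|Z|)^\gamma
\lesssim\Delta^{\kappa/2}\prod_j|X\cap I_j|^\gamma.
\]

\noindent\textbf{Step 2. The sum over boxes.} Fix $\pi$. Since $d_{\pi(j)}\leq d_j$, every orbit of $\pi$ ends in a mutual pair $\{j,\pi(j)\}$, and the two intervals of such a pair have equal length. For every $j$, all points of $I_j$ are at distance $\approx|I_j|$ from all points of $I_{\pi(j)}$. Hence, once $I_{\pi(j)}$ is fixed, Lemma \ref{rings} gives
\[
\sum_{I_j}|X\cap I_j|^\gamma\lesssim\Gamma^{1-\gamma}n^\gamma.
\]
We use this for each index outside the mutual pairs, beginning with those farthest along the orbits from such a pair. For a mutual pair $I,I'$ we may assume $|X\cap I|\geq|X\cap I'|$. Then Lemma \ref{rings} with $\theta=2\gamma-1$ gives
\[
\sum_{I,I'}|X\cap I|^\gamma|X\cap I'|^\gamma\leq\int_X\sum_{I\ni x_0}\sum_{I'}|X\cap I'|^{2\gamma-1}dx_0\lesssim(\Gamma^{1-\gamma}n^\gamma)^2.
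\]
Altogether $(\beta^rn)^k\lesssim\Delta^{\kappa/2}(\Gamma^{1-\gamma}n^\gamma)^k$, that is,
\[
n\lesssim\beta^{-2r/\kappa}\,\Gamma\,\Delta^{1/k}.
\]
If $n\leq\Delta^{1/k}$, there is nothing to prove. Otherwise $1/n\leq N^{l/k}$, and so $\Gamma\lesssim\beta^{-2}(N/\beta)^\varepsilon$.
\end{proof}

\section{Estimates for a Single Generation}

From now until the end of Section 5, $(k,l)$ is as in Theorem \ref{thmA} or Theorem \ref{thmC}. Fix $f$ and its majorant $w$. The integral of $w$ over each half-line is infinite, because $w$ decays no faster than $|y|^{-1/p_0}$. For $m\in\mathbb Z$, the \emph{generation} $\cD_m$ consists of the intervals
\[
\Big\{y:\ a2^m\leq\int_0^yw<(a+1)2^m\Big\},\qquad a\in\mathbb Z.
\]
Each $J\in\cD_{m+1}$ is the union of two members of $\cD_m$. For $J\in\cD_m$ put $w_J=2^m/|J|$. By \eqref{A1} and H\"older's inequality,
\begin{equation}\label{gen}
|T_Jf|\leq2^m,\qquad|J|\,\|f\|_{L^2(J)}^2\lesssim4^m,\qquad2^{mp}\sum_{J\in\cD_m}|J|^{-l/k}\leq\|w\|_p^p.
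\end{equation}

The \emph{index distance} of two members of $\cD_m$ is the difference of their labels $a$. Apply \eqref{doub} with $J^*$ the union of one of the two intervals and the gap between them. It shows that there are constants $N_0$ and $c$, with $cN_0\geq1$, such that intervals at index distance at least $N\geq N_0$ are $cN$-separated.

\begin{prop}\label{single}
There are an integer $R\geq3$ and an exponent $q\in[2,p)$, depending only on $k$ and $l$, with the following property. Let $g$ be a function such that
\[
e_J:=4^{-m}|J|\,\|g\|_{L^2(J)}^2\lesssim1\qquad(J\in\cD_m).
\]
Put $\mu(J)=e_J|J|^{-l}$ if $k=1$, and $\mu(J)=|J|^{-l/k}$ if $k\geq2$. Then, for $0<\beta\leq1/2$,
\[
\big|\{x\in I_0:\ |T_Jg(x)|\geq\beta2^m\text{ for at least $R$ intervals }J\in\cD_m\}\big|\lesssim\beta^{-q}\sum_{J\in\cD_m}\mu(J).
\]
\end{prop}

\begin{proof}
Let $J_1,\dots,J_r\in\cD_m$ have mutual index distances at least $N\geq N_0$. Let $X$ be the set where $|T_{J_j}g|\geq\beta2^m$ for all $j$, and let $\kappa$ be admissible for $r$. If $k=1$, Lemma \ref{k1} with $\beta_j=\beta e_{J_j}^{-1/2}$ gives
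\begin{equation}\label{tuple1}
|X|\lesssim\beta^{-2r/\kappa}\Big(\prod_je_{J_j}\Big)^{1/\kappa}h^{-l}N^{r/\kappa-l}.
\end{equation}
Put $\rho=2r/\kappa$ if $k=1$, and $\rho=2r/\kappa+2$ if $k\geq2$. Then \eqref{tuple1} and Lemma \ref{k2} give
\begin{equation}\label{tuple}
|X|\lesssim\beta^{-\rho}(N/\beta)^\varepsilon N^{(r/\kappa-l)/k}\sum_j\mu(J_j),
\end{equation}
where the factor $(N/\beta)^\varepsilon$ may be omitted if $k=1$.

Say that $J$ \emph{contributes} at $x$ if $|T_Jg(x)|\geq\beta2^m$. Among $R$ contributing intervals there are at least $R/N_0$ whose mutual index distances are at least $N_0$.

First take $r=2$ and $\kappa=4/(l+1)$ in \eqref{tuple}. The exponent $(r/\kappa-l)/k=-(l-1)/(2k)$ is less than $-1$, so we may sum over all pairs. For $N_*\geq N_0$, the set where two intervals at index distance at least $N_*$ contribute has measure
\begin{equation}\label{far}
\lesssim\beta^{-C}N_*^{-c}\sum_J\mu(J).
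\end{equation}
If $(k,l)=(1,5)$, this holds with $C=6$ and $c=1$.

\medskip
\noindent\textbf{Case (i)} $(k,l)\neq(1,5)$.

We can choose $r$ and $\kappa$ with $\rho<p$, as follows. If $(k,l)=(1,4)$, take $r=2$ and $\kappa=5/6$, so that $\rho=24/5$. Otherwise take $\kappa$ slightly less than $\min\{1,r^2/(l+r-1)\}$, with $r=3$ if $k=1$ and $r=2k+2$ if $k\geq2$. Then $\rho$ is as close as we wish to
\[
\max\Big\{6,\ \frac{2(l+2)}3\Big\}\quad(k=1),\qquad\max\Big\{4k+6,\ 4+\frac{l-1}{k+1}\Big\}\quad(k\geq2).
\]
These numbers are less than $p$ when $l\geq6$ and when $l>4k^2+5k$, respectively. Since $r<r/\kappa<p/2$, we also have
\[
r-1+(r/\kappa-l)/k<0.
\]
Fix $\varepsilon>0$ so that this quantity is less than $-\varepsilon$ and $q:=\rho+r\varepsilon<p$.

Take $N_*=N_0\beta^{-C_1}$, with $C_1$ so large that \eqref{far} is $O(\sum\mu(J))$. It remains to consider points at which all index distances between contributing intervals are less than $N_*$. Cover $[N_0,N_*]$ by at most $1+C_1/\varepsilon$ ranges of the form $[N,N\beta^{-\varepsilon}]$ with $N\geq N_0$. By Ramsey's theorem, if $R$ is large enough, there are $r$ contributing intervals whose mutual index distances lie in a single range. The choice of $R$ does not depend on $\beta$.

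For a fixed range, each $J$ belongs to $O((N\beta^{-\varepsilon})^{r-1})$ such tuples. Summing \eqref{tuple} over them gives $O(\beta^{-q}\sum\mu(J))$, as required.

\medskip
\noindent\textbf{Case (ii)} $(k,l)=(1,5)$.

Take $\varepsilon=1/1800$, $N_*=N_0\beta^{-\varepsilon}$, $R=3N_0$ and $q=6-\varepsilon$. By \eqref{far}, it remains to consider triples whose index distances lie in $[N_0,N_*]$. Each $J$ belongs to $O(\beta^{-2\varepsilon})$ such triples. So it suffices to show, for each triple, that
\[
|X|\lesssim\beta^{-6+3\varepsilon}\sum_j\mu(J_j).
\]
Suppose that one of the $e_{J_j}$, say $e_{J_1}$, is at most $\beta^{6\varepsilon}$. Then \eqref{tuple1} with $r=2$ and $\kappa=2/3$ gives $|X|\lesssim\beta^{-6}e_{J_1}^{1/2}(\mu(J_1)+\mu(J_2))$, which suffices. Otherwise $h^{-5}\leq\beta^{-6\varepsilon}\sum\mu(J_j)$. By \eqref{doub}, Lemma \ref{five} applies with $L\lesssim\beta^{-2\varepsilon}$, and it gives $|X|\lesssim\beta^{-6+9\varepsilon}h^{-5}$. This completes the proof.
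\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmC}}

Let $R$ and $q$ be given by Proposition \ref{single}. For $x\in I_0$, let $b_m(x)$ be the $R$-th largest of the numbers $2^{-m}|T_Jf(x)|$, $J\in\cD_m$. Then $0\leq b_m\leq1$. For large $m$ we have $b_m=0$, because at most two members of $\cD_m$ meet $J_0$. Put
\[
E_m(\beta)=\{x\in I_0:b_m(x)\geq\beta\}.
\]

\begin{lemma}\label{dom}
We have $|Tf(x)|\leq2R\sum_m2^mb_m(x)$.
\end{lemma}

\begin{proof}
Call $J\in\cD_m$ \emph{large} if $|T_Jf(x)|>2^mb_m(x)$. Each generation has fewer than $R$ large intervals. Choose $m_0$ with $b_{m_0}=0$, and let $\mathcal F_{m_0}$ consist of the large intervals of $\cD_{m_0}$. For $m<m_0$, let $\mathcal F_m$ consist of the large children of members of $\mathcal F_{m+1}$. The sums $s_m=\sum_{J\in\mathcal F_m}T_Jf(x)$ satisfy
\[
s_{m_0}=Tf(x),\qquad|s_{m+1}-s_m|\leq2R\,2^mb_m(x),\qquad|s_m|\leq R2^m.
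\]
Let $m\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Proposition \ref{single} with $g=f$, together with \eqref{gen}, gives
\[
|E_m(\beta)|\lesssim\beta^{-q}2^{-mp}\|f\|_p^p.
\]
Fix $\varepsilon>0$ with $(1+\varepsilon)q<p$. Given $\alpha>0$, choose $m_0$ with $2^{m_0}\approx\alpha$ and $2R2^{m_0}\leq\alpha/2$. If $|Tf(x)|>\alpha$, then Lemma \ref{dom} gives an $m\geq m_0$ with $b_m(x)\geq c2^{-(1+\varepsilon)(m-m_0)}$. Hence
\[
|\{|Tf|>\alpha\}|\lesssim\sum_{m\geq m_0}2^{(1+\varepsilon)q(m-m_0)}2^{-mp}\|f\|_p^p\lesssim\alpha^{-p}\|f\|_p^p.\qedhere
\]
\end{proof}

For the strong type estimate we must sum over the generations.

\begin{prop}\label{sum}
Let $k=1$ and $l\geq4$. For $0<\beta\leq1/2$,
\[
\sum_m2^{mp}|E_m(\beta)|\lesssim\beta^{-q}\log(1/\beta)\|f\|_p^p.
\]
\end{prop}

\begin{proof}
Let $X_m$ be the set of $x$ for which $m$ is the largest index with $x\in E_m(\beta)$. These sets are disjoint, and $\sum2^{mp}|E_m(\beta)|\leq2\sum2^{mp}|X_m|$. To each $x\in X_m$ assign the $R$ leftmost intervals $J\in\cD_m$ with $|T_Jf(x)|\geq\beta2^m$. Let $X_J$ be the set of points to which $J$ is assigned. Then
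\begin{equation}\label{XJ}
\sum_m\sum_{J\in\cD_m}\mathbf 1_{X_J}\leq R,\qquad|X_J|\lesssim\beta^{-2l}|J|^{-l}.
\end{equation}
The second bound is Lemma \ref{k1} with $r=1$ and $\kappa=1/l$. Define
\[
A_J:L^2(J)\to L^2(X_J),\quad A_Jg=|J|^{(l-1)/2}T_Jg,\qquad A_m=\bigoplus_{J\in\cD_m}A_J.
\]

\noindent\textbf{Step 1. Almost orthogonality.} We claim that
\begin{equation}\label{orth}
\|A_mA_{m'}^*\|\lesssim\beta^{-2l}2^{-|m-m'|/l}.
\end{equation}
Assume $m'\leq m$. The operator is block diagonal, with one block for each $J\in\cD_m$. By scaling we may assume $|J|=1$. By Lemma \ref{vdc}, the squared Hilbert--Schmidt norm of this block is at most a constant times
\[
\sum_{J'\in\cD_{m'},\ J'\subset J}|J'|^{l-1}\int_{X_J}\int_{X_{J'}}|x-x'|^{-2/l}dx'\,dx.
\]
For dyadic $t$, at most $2/t$ of the intervals $J'$ have $t/2<|J'|\leq t$. By \eqref{XJ}, their sets $X_{J'}$ have bounded overlap and total measure $O(\beta^{-2l}t^{-l-1})$. Their contribution is therefore
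\[
\lesssim t^{l-1}\beta^{-2l}(\beta^{-2l}t^{-l-1})^{1-2/l}\leq\beta^{-4l}t^{2/l}.
\]
By \eqref{doub}, only $t\lesssim2^{m'-m}$ occur. This proves \eqref{orth}.

\medskip
\noindent\textbf{Step 2. A Bessel inequality.} Using the spectral theorem, put
\[
\Theta_J=\min\{1,A_J^*A_J\},\qquad\Theta_m=\bigoplus_{J\in\cD_m}\Theta_J.
\]
Then $0\leq\Theta_m\leq1$, and $\Theta_m=C_mA_m$ with $\|C_m\|\leq1$. Hence $\|\Theta_m\Theta_{m'}\|\leq\min\{1,\|A_mA_{m'}^*\|\}$. The Cotlar--Stein lemma \cite[Chapter VII]{St} and \eqref{orth} give
\[
\sum_m\sum_{J\in\cD_m}\langle\Theta_Jg,g\rangle\lesssim\log(1/\beta)\|g\|_2^2.
\]
If $w_J>t$, then $w\geq ct$ a.e.\ on $J$, by \eqref{A1}. Apply the last inequality to $g=f\mathbf 1_{\{w\geq ct\}}$, keep the terms with $w_J>t$, and integrate against $t^{p-3}dt$. We obtain
\begin{equation}\label{bessel}
\sum_m\sum_{J\in\cD_m}w_J^{p-2}\langle\Theta_Jf,f\rangle\lesssim\log(1/\beta)\int|f|^2w^{p-2}\lesssim\log(1/\beta)\|f\|_p^p.
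\end{equation}

\noindent\textbf{Step 3. The measure of $X_m$.} Let $\Pi_J$ be the spectral projection of $A_J^*A_J$ for $(1,\infty)$. Then
\[
\|\Pi_Jf\|_2^2+\|A_J(1-\Pi_J)f\|_2^2=\langle\Theta_Jf,f\rangle.
\]
Put $g=\sum_{J\in\cD_m}\Pi_Jf$. It satisfies the hypothesis of Proposition \ref{single}, by \eqref{gen}. If $x\in X_m$, then either $|T_Jg(x)|\geq\beta2^{m-1}$ for all $R$ intervals assigned to $x$, or $|T_J(1-\Pi_J)f(x)|\geq\beta2^{m-1}$ for one of them. Apply Proposition \ref{single} to the first alternative and Chebyshev's inequality to the second. This gives
\[
|X_m|\lesssim(\beta^{-q}+\beta^{-2})\sum_{J\in\cD_m}4^{-m}|J|^{1-l}\langle\Theta_Jf,f\rangle.
\]
Since $p-2=l-1$, we have $2^{mp}4^{-m}|J|^{1-l}=w_J^{p-2}$. The proposition now follows from \eqref{bessel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $q_1\in(q,p)$ and put $H=\sum_m2^{mp}b_m^{q_1}$. Summing Proposition \ref{sum} over dyadic $\beta$ gives $\int_{I_0}H\lesssim\|f\|_p^p$. On the other hand,
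\[
2^mb_m\leq\min\big\{2^m,\ 2^{m(1-p/q_1)}H^{1/q_1}\big\}.
\]
Split the sum in Lemma \ref{dom} at $2^m=H^{1/p}$. This gives $|Tf|\lesssim H^{1/p}$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

Let $k\geq2$ and $s=l/k-(k-1)\geq0$.

\begin{defn}
Let $Z\geq2$ be a power of $2$. A \emph{model phase of size $Z$} is a function
\[
u(x,y)=x^ky^l+\sum_{j=0}^{l-1}a_j(x)y^j+\sum_{j=1}^{k-1}b_j(y)x^j\qquad\text{on }[0,Z)\times[0,1),
\]
where the $a_j$ are real and measurable, and the $b_j$ are real, bounded by $Z$, and constant on dyadic intervals of length $1/Z$. Put
\[
\cA(u)=\int_0^Z\Big|\int_0^1e^{iu(x,y)}dy\Big|^pdx,
\]
and let $\cA(Z)$ be the supremum of $\cA(u)$ over model phases of size $Z$.
\end{defn}

Clearly $\cA(Z)$ is nondecreasing and $(\cos1)^p\leq\cA(Z)\leq Z$. We shall attach to a model phase many small copies of itself, whose contributions add up to that of the original.

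\begin{prop}\label{double}
For every $Z$ there is $Z'$ with $\cA(Z')\geq\frac32\cA(Z)$. If $s>0$, we may take $Z'\leq Z^C$, where $C=C(k,l)$.
\end{prop}

\begin{proof}
Choose $u$ of size $Z$ with $\cA(u)\geq\frac9{10}\cA(Z)$. Let $\varepsilon=c_1/Z$, where $c_1$ is a small constant. Choose powers of two $M\geq1$ and $h\leq1/(MZ)$ with
\begin{equation}\label{choice}
Z^{k+1}(h^s/M+h)+Mh\leq\varepsilon.
\end{equation}
If $s>0$, take $M=1$ and $h=Z^{-C}$. If $s=0$, choose first $M$ large and then $h$ small.

\medskip
\noindent\textbf{Step 1. The copies.} Divide $[0,1)$ into $M$ equal parts. Divide the $\nu$-th part into intervals $J=[y_J,y_J+|J|)$ of length $h_\nu=2^{-\nu}h$. To each $J$ assign an interval $I_J=[x_J,x_J+Z|J|^{-l/k})$, in such a way that the intervals coming from the $\nu$-th part tile
\[
[L_\nu,2L_\nu),\qquad L_\nu=Zh_\nu^{-p}/M.
\]
The $I_J$ are disjoint from each other and from $[0,Z)$, and $Z\leq|I_J|\leq Mh\,x_J$. On $I_J\times J$ put
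\[
v_J(x,y)=u\big(|J|^{l/k}(x-x_J),\ (y-y_J)/|J|\big).
\]
Since $p-l/k=1$,
\begin{equation}\label{copies}
\sum_J\int_{I_J}\Big|\int_Je^{iv_J}dy\Big|^pdx=\sum_J|J|\,\cA(u)=\cA(u).
\end{equation}
We can write
\[
v_J=(x-x_J)^k(y-y_J)^l+\sum_{j=1}^{k-1}\widetilde b_j(y)(x-x_J)^j+P_{J,x}(y).
\]
Here $P_{J,x}$ is a polynomial of degree less than $l$. Each $\widetilde b_j$ satisfies $|\widetilde b_j|\leq Z|J|^{jl/k}$ and is constant on dyadic intervals of length $|J|/Z$.

\medskip
\noindent\textbf{Step 2. The new phase.} Let $Z'$ be a large power of $2$ with $Z'\geq Z/h_M$, $Z'\geq2L_M$ and $L_M^k/Z'\leq\varepsilon$. Let $\bar y$ be $y$ rounded down to a multiple of $1/Z'$. For $y\in J$ define a polynomial in $x$ of degree less than $k$ by
\[
q_y(x)=\big((x-x_J)^k-x^k\big)(\bar y-y_J)^l+\sum_{j=1}^{k-1}\widetilde b_j(y)(x-x_J)^j.
\]
Choose $\theta(y)\in[0,2\pi)$ with $\theta(y)\equiv q_y(0)\pmod{2\pi}$. Given numbers $\delta_J\in\{0,1\}$, put
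\[
q_y^*(x)=q_y(x)-q_y(0)+(\theta(y)+\pi\delta_J)\,x/x_J.
\]
This polynomial depends on $y$ only through $\bar y$, and it has no constant term. Its degree is less than $k$; here we use $k\geq2$. Define
\[
u^*(x,y)=x^ky^l+\sum_{j=0}^{l-1}a_j^*(x)y^j+\sum_{j=1}^{k-1}b_j(y)x^j+q_y^*(x),
\]
with the $a_j^*$ chosen as follows. On $[0,Z)$ let $a_j^*=a_j$. On $I_J$ choose the $a_j^*$ so that
\[
u^*(x,y)=x^k(y-y_J)^l+P_{J,x}(y)+q_y^*(x)\qquad(y\in J).
\]
This is possible because the $b_j$ are constant on $J$. Elsewhere let $a_j^*=0$. The $a_j^*$ do not depend on the $\delta_J$. If $Z'$ is large enough, then $u^*$ is a model phase of size $Z'$. When $s>0$, a fixed power of $Z$ meets all the requirements on $Z'$.

\medskip
\noindent\textbf{Step 3. Comparison of the phases.} Let $0\leq x<Z$, and let $y\in J$ with $|J|=h_\nu$. Then
\[
|q_y'(x)|\lesssim L_\nu^{k-1}h_\nu^l+\sum_{j=1}^{k-1}Zh_\nu^{jl/k}L_\nu^{j-1}\lesssim Z^k(h^s/M+h).
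\]
Indeed, the first term equals $(Z/M)^{k-1}h_\nu^s$, and in the sum the total exponent of $h_\nu$ is $l/k-(j-1)\geq1$. By \eqref{choice}, it follows that
\[
u^*-u=q_y^*(x)=O(\varepsilon)\qquad\text{on }[0,Z)\times[0,1).
\]
On $I_J\times J$ we have, modulo $2\pi$,
\[
u^*-v_J\equiv\pi\delta_J+(\theta(y)+\pi\delta_J)\frac{x-x_J}{x_J}+O(L_M^k/Z')=\pi\delta_J+O(\varepsilon).
\]
Consequently $\int_0^1e^{iu^*}dy=G(x)+E(x)$, where
\[
G(x)=\begin{cases}\int_0^1e^{iu}dy,&x\in[0,Z),\\[2pt](-1)^{\delta_J}\int_Je^{iv_J}dy+B_J(x),&x\in I_J.\end{cases}
\]
The term $B_J=\int_{[0,1)\setminus J}e^{iu^*}dy$ does not depend on $\delta_J$. The error $E$ is $O(\varepsilon)$ on $[0,Z)$ and $O(\varepsilon|J|)$ on $I_J$. So its $L^p$ norm on the union of these intervals is $O(\varepsilon Z^{1/p})=O(c_1)$.

Now average over the $\delta_J$, using $|B+A|^p+|B-A|^p\geq2|A|^p$ and \eqref{copies}. We find a choice for which $\|G\|_p^p\geq2\cA(u)$. For this choice,
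\[
\cA(u^*)^{1/p}\geq\big(\tfrac95\cA(Z)\big)^{1/p}-Cc_1\geq\big(\tfrac32\cA(Z)\big)^{1/p},
\]
provided that $c_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Iterating Proposition \ref{double} gives $\cA(Z)\to\infty$. When $s>0$, it gives $\cA(Z)\gtrsim(\log Z)^c$.

Given a large $\lambda$, let $Z$ be the largest power of $2$ with $Z^k\leq\lambda$. Choose a model phase $u$ of size $Z$ with $\cA(u)>\cA(Z)/2$. Each $a_j$ and each $b_j$ is an a.e.\ limit of polynomials. By dominated convergence, we may replace them by polynomials and keep this inequality. Then $S(x,y)=\lambda^{-1}u(\lambda^{1/k}x,y)$ is a polynomial with $\partial_x^k\partial_y^lS\equiv k!\,l!$, and
\[
\Big\|\int_0^1e^{i\lambda S(\cdot,y)}dy\Big\|_{L^p([0,1])}\geq\lambda^{-\frac1{k+l}}\big(\cA(Z)/2\big)^{1/p}.
\]
This proves the theorem with $\mathbf 1_Q$ in place of $\varphi$.

For general $\varphi$, choose a closed square $Q'$ on which $\varphi$ does not vanish. Let $\delta$ be its side length and $(x_0,y_0)$ its lower left corner. Carry out the construction with parameter $\delta^{k+l}\lambda$, and put
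\[
S_\lambda(x,y)=\delta^{k+l}S\big((x-x_0)/\delta,\ (y-y_0)/\delta\big).
\]
On $Q'$, the function $1/\varphi$ is given by an absolutely convergent Fourier series. So the norm of the operator with amplitude $\mathbf 1_{Q'}$ is at most $C(\varphi)\|T_\lambda\|_{L^p\to L^p}$. Decreasing $c$ to absorb the constants completes the proof.
\end{proof}

\end{document}
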